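\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{{\mathbb{Z}/2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
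\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Normal}{\mathrm{N}}
\newcommand{\Blow}{\mathrm{Bl}}
\newcommand{\Deform}{\mathrm{D}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Bdi}{\mathrm{B}^{\mathrm{di}}}
\newcommand{\Bdrep}{\mathrm{B}^{\mathrm{drep}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TCR}{\mathrm{TCR}}

\begin{document}

\title{Real topological Hochschild homology of equivariant blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a blow-up formula for real topological Hochschild homology and real topological cyclic homology of possibly singular schemes with involutions, without inverting $2$.
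The center is required to satisfy an equivariant regularity condition, and we show that the formula can fail without this condition even for smooth schemes.
For arbitrary equivariant abstract blow-ups, we prove that the formula holds once the center is replaced by its infinitesimal neighborhoods.
We also extend the logarithmic localization sequence to a class of regular immersions with involutions.
\end{abstract}
\maketitle

\section{Introduction}

Thomason \cite{Tho} computed the algebraic $K$-theory of a blow-up along a regular immersion, and Blumberg and Mandell \cite{BM} obtained the corresponding formula for $\THH$ and $\TC$.
For other centers, the infinitesimal neighborhoods have to be taken into account.
The resulting statement is called pro-cdh descent.
It was established by Morrow \cite{Mor} in many cases, by Kerz, Strunk, and Tamme \cite{KST} for $K$-theory of noetherian schemes, and by Land and Tamme \cite{LT} for a class of localizing invariants containing $\THH$ and $\TC$.
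See \cite{KeST} for derived schemes.

\medskip

Real topological Hochschild homology $\THR$ is a $\Ztwo$-equivariant refinement of $\THH$, see \cite{DMPR}.
Hornbostel and Park \cite{HP} extended it to schemes with involutions.
Park \cite[Theorems 1.1, 1.2]{Par} then used logarithmic motivic homotopy theory to prove a localization sequence and a blow-up formula for $\THR$ and for real topological cyclic homology $\TCR$.
Both results concern closed immersions of smooth schemes with trivial involutions.

There are parallel results in hermitian $K$-theory.
Hoyois and Land \cite{HL} proved a projective bundle formula and smooth blow-up excision for localizing invariants of the Poincar\'e categories attached to derived schemes.
They also work with trivial involutions, and they explicitly leave the equivariant case aside.
For nontrivial involutions, Carmody \cite{Car} proved cdh descent for the $\A^1$-localization of hermitian $K$-theory when $2$ is invertible.

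\medskip

This article treats singular schemes and nontrivial involutions, with no assumption on $2$.
Fix a noetherian separated scheme $S$.
By a \emph{scheme with involution} we mean a separated $S$-scheme of finite type with an involution $w$ over $S$ that is covered by $w$-stable affine open subschemes.
The last condition holds if the scheme is quasi-projective over $S$ or if $w$ is trivial.
Taking $X=S$, we see that every noetherian separated scheme $X$ with the trivial involution is allowed.

In Definition \ref{reg.1}, we introduce \emph{$\Ztwo$-regular immersions}.
They are the equivariant regular closed immersions that satisfy two conditions at the fixed points of residue characteristic $2$.
Examples are all regular closed immersions with trivial involutions, the origin in $\A_{\Z}^n$ with any linear involution, and $V\times_S V\to W\times_S W$ with the switching involution for a regular closed immersion $V\to W$ of flat $S$-schemes.

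\begin{thm}[Theorem \ref{blow.3}]
\label{intro.1}
Let $Z\to X$ be a $\Ztwo$-regular immersion of schemes with involutions, and let $E$ be the exceptional divisor of $\Blow_Z X$.
Then
\begin{equation}
\label{intro.1.1}
\begin{tikzcd}
\THR(X)\ar[d]\ar[r]&\THR(Z)\ar[d]
\\
\THR(\Blow_Z X)\ar[r]&\THR(E)
\end{tikzcd}
\end{equation}
is a cartesian square of real cyclotomic spectra.
In particular, the corresponding square for $\TCR$ is cartesian.
\end{thm}

The case of smooth schemes with trivial involutions is \cite[Theorem 1.2]{Par}.
One might expect \eqref{intro.1.1} to be cartesian for every equivariant closed immersion of smooth schemes.
This is false.

\begin{thm}[Theorem \ref{blow.4}]
\label{intro.2}
Let $R$ be a noetherian ring, let $X:=\A_R^r\times_R \A_R^r$ have the switching involution with $r\geq 2$, and let $Z$ be the diagonal.
Then \eqref{intro.1.1} is cartesian if and only if $2$ is invertible in $R$.
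\end{thm}

This restricts the possible refinements of the equivariant motivic category discussed in \cite[Remark 6.13]{Par}.
Over $\Z$, a category representing $\THR^{\Ztwo}$ cannot turn all smooth equivariant blow-up squares into pushouts.

\medskip

The failure disappears after thickening the center, and then no regularity is needed at all.

\begin{thm}[Theorem \ref{pro.4}]
\label{intro.3}
Let $Y\to X$ be a proper morphism of schemes with involutions that is an isomorphism outside a stable closed subscheme $Z\subset X$.
Let $Z_n$ be the $n$th infinitesimal neighborhood of $Z$, and set $E_n:=Z_n\times_X Y$.
Then the square of pro-$\Ztwo$-spectra
\[
\begin{tikzcd}
\THR(X)\ar[d]\ar[r]&\{\THR(Z_n)\}_n\ar[d]
\\
\THR(Y)\ar[r]&\{\THR(E_n)\}_n
\end{tikzcd}
\]
is weakly cartesian, i.e., the homotopy Mackey functors of its total fiber are pro-zero.
The same holds for the $p$-typical theory $\TCR(-;p)$ for every prime $p$.
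\end{thm}

We do not know an earlier proof of this even for trivial involutions.
Our last result removes smoothness from the localization sequence and allows some nontrivial involutions.

\begin{thm}[Theorem \ref{loc.3}]
\label{intro.4}
Let $Z\to X$ be a closed immersion of finite dimensional schemes with involutions.
Assume that $Z$ is covered by stable affine open subschemes $\Spec(A)$ of $X$ on which its ideal $I$ is generated by a regular sequence of invariant elements and $A^{\Ztwo}\to (A/I)^{\Ztwo}$ is surjective.
Then there is a fiber sequence of real cyclotomic spectra
\[
\THR(\Th(\Normal_Z X))\to \THR(X)\to \THR(\Blow_Z X,E),
\]
and hence a corresponding fiber sequence for $\TCR$.
\end{thm}

Theorem \ref{intro.4} is deduced from Park's theorem by base change.
The other three theorems use neither log schemes nor motives.
Since the underlying spectra are understood, the problem lies in the geometric fixed points.
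A formula of Dotto, Moi, Patchkoria, and Reeh \cite{DMPR} expresses them as the cohomology of the tensor square of a quasi-coherent complex $\cO_X^\phi$, and we study how this complex changes under blow-ups.

The complex $\cO_X^\phi$ also occurs as the linear part of the genuine Poincar\'e structure, see \cite{CHN}, \cite{HL}, and \cite{BRY}.
Our use of one half of a semiorthogonal decomposition against the other half is modeled on the hermitian projective bundle formula as in \cite[\S 4]{HL}.
Our use of the Artin--Rees lemma follows Morrow's approach \cite{Mor} to Hochschild homology.

\subsection*{Organization of the article}

In \S \ref{geo}, we collect the basic properties of $\cO_X^\phi$.
In \S \ref{reg}, we define $\Ztwo$-regular immersions and compute the cohomology of the twists of $\cO^\phi$ on their blow-ups.
In \S \ref{blow}, we prove Theorems \ref{intro.1} and \ref{intro.2}.
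Theorems \ref{intro.3} and \ref{intro.4} are proved in \S \ref{pro} and \S \ref{loc}.

\section{Geometric fixed point sheaves}
\label{geo}

We write $i^*$, $\Phi^{\Ztwo}$, and $N^{\Ztwo}$ for the underlying spectrum, geometric fixed point, and norm functors.
The first two are symmetric monoidal, preserve colimits, and are jointly conservative.
All functors on the derived $\infty$-categories $\Dqc(-)$ of quasi-coherent complexes are derived, and we use homological degrees.

We will use Noether's finiteness theorem.
If $B$ is an algebra of finite type over a noetherian ring $R$ with an $R$-linear involution, then $B^{\Ztwo}$ is of finite type over $R$, and $B$ is finite over $B^{\Ztwo}$.
Let $\Spec(A)$ be a stable affine open subscheme of a scheme with involution.
By prime avoidance, every stable open subset of $\Spec(A)$ is a union of subsets $\Spec(A[1/a])$ with $a$ invariant.
It follows that $A^{\Ztwo}$ is noetherian and $A$ is finite over $A^{\Ztwo}$.

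For an abelian group $M$ with involution, $\EM M$ denotes the Eilenberg--MacLane spectrum of its fixed point Mackey functor.
For a commutative ring $A$ with involution, we have
\begin{equation}
\label{geo.0.1}
\THR(A)=\EM A\wedge_{N^{\Ztwo}i^*\EM A}\EM A.
\end{equation}
This is a real cyclotomic spectrum by \cite[\S 5]{QS}.
The forgetful functor from real cyclotomic spectra to $\Ztwo$-spectra is exact and conservative \cite[Proposition 5.5]{Par}, and $\TCR$ is exact.
By descent \cite[Theorem 3.4.3]{HP}, $\THR(X)$ is the finite limit of the values of $\THR$ on the intersections of the members of any finite stable affine open cover of $X$.
We set
\[
\THR^\phi(X):=\Phi^{\Ztwo}\THR(X).
\]

\begin{df}
\label{geo.1}
Let $A$ be a commutative ring with involution.
For an $A$-module $M$ with a semilinear involution, we set $M^\phi:=\Phi^{\Ztwo}\EM M$.
This is an $A^\phi$-module.
We regard it as an $A$-module through the ring map $A\to A^\phi$ obtained by applying $\Phi^{\Ztwo}$ to the counit $N^{\Ztwo}i^*\EM A\to \EM A$.
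\end{df}

The cofiber sequence $M_{h\Ztwo}\to M^{\Ztwo}\to M^\phi$ identifies $M^\phi$ with the connective cover of $M^{t\Ztwo}$.
Thus
\begin{equation}
\label{geo.1.1}
\pi_q M^\phi\cong \widehat{H}^{-q}(\Ztwo,M)\quad (q\geq 0).
\end{equation}
An element $a\in A$ acts on this group as multiplication by its norm $a\,w(a)$.
We will also use the ordinary action of $A^{\Ztwo}$ on Tate cohomology, for which the traces $a+w(a)$ act by zero.

A short exact sequence $0\to M'\to M\to M''\to 0$ induces a cofiber sequence $M'^\phi\to M^\phi\to M''^\phi$ provided that $M^{\Ztwo}\to M''^{\Ztwo}$ is surjective.

\begin{lem}
\label{geo.2}
If $\Spec(B)\to \Spec(A)$ is an equivariant open immersion, then $M^\phi\otimes_A B\to (M\otimes_A B)^\phi$ is an equivalence.
\end{lem}
\begin{proof}
If $B=A[1/a]$ with $a$ invariant, this follows from \eqref{geo.1.1}, since $a$ acts as $a^2$ and Tate cohomology commutes with filtered colimits.
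In general, $\Spec(B)$ is covered by such principal open subsets of $\Spec(A)$.
\end{proof}

Hence every equivariant quasi-coherent sheaf $\cF$ on a scheme $X$ with involution yields an object $\cF^\phi\in \Dqc(X)$.
This construction commutes with pushforward along equivariant closed immersions.
An equivariant morphism $f\colon Y\to X$ induces a map $f^*\cO_X^\phi\to \cO_Y^\phi$.

\begin{prop}
\label{geo.3}
For every scheme $X$ with involution, there is a natural equivalence
\[
\THR^\phi(X)\simeq \RG(X,\cO_X^\phi\otimes \cO_X^\phi).
\]
\end{prop}
\begin{proof}
Applying $\Phi^{\Ztwo}$ to \eqref{geo.0.1} gives $\THR^\phi(A)\simeq A^\phi\otimes_A A^\phi$, as in \cite[\S 2.5]{DMPR}.
Now take the limit over a finite stable affine open cover.
\end{proof}

\begin{lem}
\label{geo.4}
Let $M$ and $L$ be $A$-modules with involutions, where $L$ is invertible or zero.
Then there is an equivalence of $A$-modules
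\[
M^\phi\otimes_A L\simeq (M\otimes_A L^{\otimes 2})^\phi
\]
that is natural in the triple $(A,M,L)$.
\end{lem}
\begin{proof}
Consider the $\EM A$-module $T:=\EM M\wedge_{N^{\Ztwo}i^*\EM A}N^{\Ztwo}i^*\EM L$.
We have $\Phi^{\Ztwo}T\simeq M^\phi\otimes_A L$.
The spectrum $i^*T$ is discrete, and $m\otimes l\otimes l'\mapsto m\otimes l\otimes w(l')$ identifies it with $M\otimes_A L^{\otimes 2}$.
This identification is equivariant because the symmetry of $L^{\otimes 2}$ is the identity.

These two descriptions show that $T$ commutes with inverting invariant elements of $A$.
Locally on $\Spec(A^{\Ztwo})$, the underlying module of $L$ is $A$ or $0$, so $T$ is locally $\EM M$ or $0$.
Hence $T$ is the Eilenberg--MacLane spectrum of a fixed point Mackey functor.
Such $\EM A$-modules form a full subcategory equivalent to the ordinary category of $A$-modules with involutions.
We obtain a natural equivalence $T\simeq \EM(M\otimes_A L^{\otimes 2})$.
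\end{proof}

\begin{df}
\label{geo.5}
A point $x$ of a scheme with involution is \emph{wild} if $w(x)=x$, the residue field $k(x)$ has characteristic $2$, and $w$ acts trivially on $k(x)$.
\end{df}

\begin{lem}
\label{geo.6}
A point $x$ that is not wild has a stable open neighborhood $U$ such that $\THR^\phi(V)\simeq 0$ for every scheme $V$ with involution over $U$.
\end{lem}
\begin{proof}
On a stable affine neighborhood of $x$, there is a function $a$ such that $a+w(a)$ does not vanish at $x$.
Indeed, if $w(x)\neq x$, take $a$ vanishing at exactly one of these two points.
Otherwise take $a=1$ if the residue characteristic is not $2$, and take $a$ with noninvariant image in $k(x)$ if it is $2$.
After inverting $a+w(a)$, the element $1$ is a trace, so all Tate cohomology groups vanish.
\end{proof}

\section{\texorpdfstring{$\Ztwo$}{Z/2}-regular immersions}
\label{reg}

\begin{df}
\label{reg.1}
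An equivariant regular closed immersion $Z\to X$ with ideal sheaf $I$ is \emph{$\Ztwo$-regular} if the following conditions hold at every wild point $z\in Z$.
\begin{enumerate}
\item[(a)]
The $\cO_{Z,z}$-module $I_z/I_z^2$ has a basis $(x_t)_{t\in T}$ indexed by a finite set $T$ with involution such that $w(x_t)$ is a unit multiple of $x_{w(t)}$ for every $t$.
\item[(b)]
The map $(I_z^n)^{\Ztwo}\to (I_z^n/I_z^{n+1})^{\Ztwo}$ is surjective for every $n\geq 0$.
\end{enumerate}
\end{df}

In practice, one only needs to look at $n=0$.

\begin{prop}
\label{reg.2}
Let $Z\to X$ be an equivariant regular closed immersion.
Assume that at every wild point $z\in Z$, the ideal $I_z$ is generated by a regular sequence $(x_t)_{t\in T}$ with $w(x_t)=\pm x_{w(t)}$, and that $\cO_{X,z}\to \cO_{Z,z}$ is surjective on invariant elements.
If a minus sign occurs, assume also that it is surjective on the elements $a$ with $w(a)=-a$.
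Then $Z\to X$ is $\Ztwo$-regular.
\end{prop}
\begin{proof}
Condition (a) is clear.
The monomials $x^\alpha$ of degree $n$ form a basis of $I_z^n/I_z^{n+1}$.
An invariant element is therefore a sum of traces and of terms $bx^\alpha$ with $w(x^\alpha)=\epsilon x^\alpha$ and $w(b)=\epsilon b$ for a sign $\epsilon$.
Traces lift to traces, and the other terms lift by assumption.
\end{proof}

\begin{exm}
\label{reg.3}
The following immersions are $\Ztwo$-regular.
\begin{enumerate}
\item
Every regular closed immersion with trivial involutions, and every equivariant regular closed immersion without wild points.
\item
The zero section of an equivariant vector bundle, provided that (a) holds.
The grading of the symmetric algebra gives (b).
This applies to direct sums of equivariant line bundles.
It also applies to $X\times \A^n$ for any scheme $X$ with involution and any linear involution of $\A_\Z^n$, since a lattice with involution is a sum of trivial, sign, and regular representations.
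\item
The immersion $V\times_S X\to W\times_S X$, where $V\to W$ is a regular closed immersion of flat $S$-schemes with trivial involutions and $X$ is any scheme with involution.
Proposition \ref{reg.2} applies because invariants commute with flat base change.
\item
The immersion $V\times_S V\to W\times_S W$ with the switching involution, for $V\to W$ as in (3).
If $C$ is a flat module over a ring $R$, then Lazard's theorem shows that $(C\otimes_R C)^{\Ztwo}$ is spanned by traces and the elements $c\otimes c$.
These lift, so Proposition \ref{reg.2} applies again.
\end{enumerate}
\end{exm}

We now pass to the local situation.
Let $Z\to X$ be $\Ztwo$-regular of codimension $r\geq 1$ at a wild point $z$, and let $\Spec(A)$ be a stable affine neighborhood of $z$.
We set
\[
R:=\bigoplus_{n\geq 0}I^n,
\qquad
P:=\bigoplus_{n\geq 0}I^n/I^{n+1}.
\]
By Noether's theorem, $R^{\Ztwo}$ is noetherian, and the cokernel of $R^{\Ztwo}\to P^{\Ztwo}$ is a finitely generated $R^{\Ztwo}$-module.
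Hence after shrinking $X$ around $z$, we can arrange the following.
\begin{enumerate}
\item[$(*)$]
We have $X=\Spec(A)$, the ideal $I$ is generated by a regular sequence of length $r$, the module $I/I^2$ has a basis as in (a), and $R^{\Ztwo}\to P^{\Ztwo}$ is surjective.
\end{enumerate}
We set $Y:=\Proj(R)=\Blow_Z X$ and $E:=\Proj(P)$, with morphisms
\[
f\colon Y\to X,\qquad g\colon E\to Z,\qquad j\colon E\to Y.
\]
The sheaves $\cO_Y(d)=\cO_Y(-dE)$ are equivariant.
We put $I^d:=A$ for $d\leq 0$, so $P_d=I^d/I^{d+1}$ for all $d\in \Z$.

The bound $d>-r$ below is the one familiar from coherent cohomology.
For polynomial rings over a field, compare Symonds' splitting of the \v{C}ech complex \cite{Sym}.

\begin{prop}
\label{reg.4}
Assume $(*)$.
\begin{enumerate}
\item[\textup{(1)}]
The map $P_d^\phi\to \RG(E,\cO_E(d)^\phi)$ is an equivalence for $d>-r$.
\item[\textup{(2)}]
The sequence $\cO_Y(d+1)^\phi\to \cO_Y(d)^\phi\to j_*\cO_E(d)^\phi$ is a cofiber sequence for all $d\in \Z$.
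\item[\textup{(3)}]
The map $(I^d)^\phi\to \RG(Y,\cO_Y(d)^\phi)$ is an equivalence for $d>-r$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $P=B[x_t:t\in T]$ with $B:=A/I$.
Suppose that $T$ has $a$ fixed points and $c$ free orbits, so $r=a+2c$.
Choose one $t$ in each orbit, and set $y_t:=x_tw(x_t)$.
For the free orbits, also set $z_t:=x_t+w(x_t)$.
These elements are invariant, and the open subsets $D_+(y_t)$ and $D_+(z_t)$ cover $E$.
By \eqref{geo.1.1}, it suffices to show that the augmented \v{C}ech complex of $H:=\widehat{H}^q(\Ztwo,P)$ with respect to these elements is exact in internal degrees $d>-r$, for every $q$.

The $z_t$ are traces, so the terms in which some $z_t$ is inverted vanish.
In the decomposition $P=\bigoplus_\alpha Bx^\alpha$, the summands with $w(\alpha)\neq \alpha$ form an induced module and do not contribute to $H$.
Multiplication by $y_t$ gives equivariant isomorphisms between the remaining summands.
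Hence
\[
H\cong H'\otimes_\Z \Z[(y_t)_t],
\qquad
H':=\bigoplus_\alpha \widehat{H}^q(\Ztwo,Bx^\alpha),
\]
where $x^\alpha$ runs over the squarefree monomials in the $a$ variables indexed by fixed points.
The only cohomology group of the augmented \v{C}ech complex is therefore
\[
H'\otimes_\Z \Bigl(\prod_t y_t^{-1}\Bigr)\Z[(y_t^{-1})_t].
\]
It lives in internal degrees at most $a-2(a+c)=-r$.

(2) The scheme $Y$ is covered by the stable affine open subsets $D_+(h)$, where $h\in R^{\Ztwo}$ is homogeneous of some degree $e>0$.
On $D_+(h)$, the map $\cO_Y(d)\to j_*\cO_E(d)$ is
\[
\colim_k I^{d+ke}\to \colim_k P_{d+ke},
\]
with transition maps given by $h$.
This is surjective on invariants by $(*)$.

(3) Let $K_d$ be the cofiber of the map.
By $(*)$, we have a cofiber sequence $(I^{d+1})^\phi\to (I^d)^\phi\to P_d^\phi$ for every $d\in \Z$.
Comparing it with (2) and using (1), we see that $K_{d+1}\to K_d$ is an equivalence for $d>-r$.
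It remains to show $K_d\simeq 0$ for $d\gg 0$.

The graded $R^{\Ztwo}$-modules $\widehat{H}^q(\Ztwo,R)$ are finitely generated.
By Serre's theorem, their augmented \v{C}ech complexes with respect to homogeneous generators of the irrelevant ideal of $R^{\Ztwo}$ are exact in large internal degrees.
The bound is independent of $q$ because Tate cohomology is $2$-periodic.
We conclude by \eqref{geo.1.1}.
\end{proof}

\section{THR of regular blow-ups}
\label{blow}

We keep the assumption $(*)$ until Theorem \ref{blow.3}.
Then $E\cong \P_Z^{r-1}$ after forgetting the involution, and we have the standard equivalences
\begin{equation}
\label{blow.0.1}
A\simeq \RG(Y,\cO_Y)\simeq \RG(Y,\cO_Y(-k)),
\qquad
\RG(E,\cO_E(-k))\simeq 0
\end{equation}
for $0<k<r$.
For $C\in \Dqc(Y)$, there is a cofiber sequence
\begin{equation}
\label{blow.0.2}
C(1)\to C\to j_*j^*C.
\end{equation}
For $V\in \{Y,E\}$ and $a\geq 1$, consider the stable subcategory
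\[
\cW_a(V):=\{C\in \Dqc(V):\RG(V,C(-k))\simeq 0\text{ for }0\leq k<a\}.
\]
Note that $j_*\cW_a(E)\subset \cW_a(Y)$.
The next lemma is a form of the usual semiorthogonal decompositions of $E$ and $Y$, cf.\ \cite{Tho}.

\begin{lem}
\label{blow.1}
Every object of $\cW_a(E)$ is a finite iterated extension of objects $(g^*K)(-k)$ with $K\in \Dqc(Z)$ and $1\leq k\leq r-a$.
Every object of $\cW_a(Y)$ is a finite iterated extension of the images of such objects under $j_*$.
\end{lem}
\begin{proof}
We treat $Y$.
For $E$, replace $j$ by the identity in the argument.

If $a\geq r$ and $C\in \cW_a(Y)$, then the Koszul complex of $r$ generating sections of $\cO_Y(1)$ shows that $\RG(Y,C(k))\simeq 0$ for all $k\in \Z$.
Since $\cO_Y(1)$ is ample, $C\simeq 0$.

For $a<r$, we use descending induction.
The fully faithful functor $g^*$ has a left adjoint $g_\sharp\simeq g_*(-\otimes \cO_E(-r))[r-1]$.
For $C\in \cW_a(Y)$, set $K:=g_\sharp(j^*C(r-a))$.
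The units of the adjunctions give maps
\[
C\to j_*j^*C\to C'':=j_*(g^*K)(a-r).
\]
We have $C''\in \cW_a(Y)$ by \eqref{blow.0.1} and the projection formula.
Apply $\RG(Y,-\otimes \cO_Y(-a))$ to these two maps.
The first becomes an equivalence by \eqref{blow.0.2}, since $\RG(Y,C(1-a))\simeq 0$.
The second becomes a shift of $g_\sharp$ applied to the unit, which is an equivalence as $g^*$ is fully faithful.
Hence the fiber of $C\to C''$ lies in $\cW_{a+1}(Y)$.
\end{proof}

\begin{cor}
\label{blow.2}
Let $C\in \cW_a(V)$ and $C'\in \cW_b(V)$.
\begin{enumerate}
\item[\textup{(1)}] If $a+b>r$, then $\RG(V,C\otimes C')\simeq 0$.
\item[\textup{(2)}] If $V=E$ and $a+b\geq r$, then $\RG(E,C\otimes C'(1))\simeq 0$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma \ref{blow.1} to $C$, and use the projection formula.
For (1), we need the vanishing of $\RG(E,C'(-k))$ or $\RG(E,j^*C'(-k))$ for $1\leq k<b$.
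This holds by definition and \eqref{blow.0.2}.
For (2), we need $\RG(E,C'(1-k))\simeq 0$ for $1\leq k\leq b$, which is the definition of $\cW_b(E)$.
\end{proof}

\begin{thm}
\label{blow.3}
For every $\Ztwo$-regular immersion $Z\to X$, the square \eqref{intro.1.1} of real cyclotomic spectra is cartesian.
So is the corresponding square for $\TCR$.
\end{thm}
\begin{proof}
By \cite[Theorem 1.4]{BM}, $\THH$ sends the blow-up square of a regular closed immersion of quasi-compact separated schemes to a cartesian square.
Hence it suffices to treat $\THR^\phi$.
By Proposition \ref{geo.3}, the total fiber is the cohomology of a quasi-coherent complex on $X$ whose formation commutes with restriction to stable open subschemes.
We may therefore work near one point of $X$.
By Lemma \ref{geo.6}, only the wild points of $Z$ need an argument.
The claim is trivial in codimension at most $1$, so we may assume $(*)$ with $r\geq 2$.
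We set
\[
s:=\lceil r/2\rceil,
\qquad
C_Y:=\cofib(f^*\cO_X^\phi\to \cO_Y^\phi),
\qquad
C_E:=\cofib(g^*\cO_Z^\phi\to \cO_E^\phi).
\]
There is a natural map $C_Y\to j_*C_E$.

\medskip

\emph{Step 1. We have $C_Y\in \cW_s(Y)$ and $C_E\in \cW_s(E)$.}
Let $0\leq k<s$, so that $-2k>-r$.
Tensor the map $f^*\cO_X^\phi\to \cO_Y^\phi$ with $\cO_Y\to \cO_Y(-k)$.
By Lemma \ref{geo.4}, this gives a commutative square
\[
\begin{tikzcd}
A^\phi\ar[r]\ar[d]&\RG(Y,\cO_Y^\phi)\ar[d]
\\
\RG(Y,(f^*\cO_X^\phi)(-k))\ar[r]&\RG(Y,\cO_Y(-2k)^\phi).
\end{tikzcd}
\]
The left map is an equivalence by \eqref{blow.0.1}, and the diagonal is an equivalence by Proposition \ref{reg.4}(3).
Hence the cofiber $\RG(Y,C_Y(-k))$ of the lower map vanishes.

For $C_E$, the case $k=0$ is Proposition \ref{reg.4}(1) with $d=0$.
If $0<k<s$, then $(g^*\cO_Z^\phi)(-k)$ has no cohomology by \eqref{blow.0.1}.
Neither does $\cO_E^\phi(-k)\simeq \cO_E(-2k)^\phi$, by Proposition \ref{reg.4}(1).

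\medskip

\emph{Step 2. Reduction to $C_Y$ and $C_E$.}
The fiber of the natural map
\[
\cofib(f^*\cO_X^\phi\otimes f^*\cO_X^\phi\to \cO_Y^\phi\otimes \cO_Y^\phi)\to C_Y\otimes C_Y
\]
is an extension of two copies of $f^*\cO_X^\phi\otimes C_Y$.
It has no cohomology because $\RG(Y,C_Y)\simeq 0$.
The same holds on $E$.
By Proposition \ref{geo.3}, the map between the vertical cofibers of the square for $\THR^\phi$ is thus identified with
\begin{equation}
\label{blow.3.1}
\RG(Y,C_Y\otimes C_Y)\to \RG(E,C_E\otimes C_E).
\end{equation}
If $r$ is odd, then $2s>r$, and both sides vanish by Corollary \ref{blow.2}(1).
From now on, assume $r=2s$.

\medskip

\emph{Step 3. The fiber of $C_Y\to j_*C_E$ lies in $\cW_{s+1}(Y)$.}
For a map $M\to j_*M'$ with $M\in \Dqc(Y)$ and $M'\in \Dqc(E)$, the left square below induces the right one by taking tensor products:
\[
\begin{tikzcd}
\cO_Y\ar[r]\ar[d]&\cO_Y(-s)\ar[d]
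\\
0\ar[r]&\cO_E(-s),
\end{tikzcd}
\qquad
\begin{tikzcd}
\RG(Y,M)\ar[r]\ar[d]&\RG(Y,M(-s))\ar[d]
\\
0\ar[r]&\RG(E,M'(-s)).
\end{tikzcd}
\]
For $(M,M')=(f^*\cO_X^\phi,g^*\cO_Z^\phi)$, the right square is cocartesian by \eqref{blow.0.1}.
For $(M,M')=(\cO_Y^\phi,\cO_E^\phi)$, the naturality in Lemma \ref{geo.4} identifies it, including its homotopy, with the sequence
\[
\RG(Y,\cO_Y^\phi)\to \RG(Y,\cO_Y(-r)^\phi)\to \RG(E,\cO_E(-r)^\phi)
\]
induced by the evident maps of sheaves.
By Proposition \ref{reg.4}(3), we may replace the first term with $\RG(Y,\cO_Y(1-r)^\phi)$.
Then Proposition \ref{reg.4}(2) shows that this is a cofiber sequence.

It follows that the right square is cocartesian for $(C_Y,C_E)$.
Since $\RG(Y,C_Y)\simeq 0$, the map $\RG(Y,C_Y(-s))\to \RG(E,C_E(-s))$ is an equivalence.
Together with Step 1, this proves the claim.

\medskip

\emph{Step 4. Conclusion.}
The map \eqref{blow.3.1} factors as
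\[
\RG(Y,C_Y\otimes C_Y)
\to
\RG(Y,j_*C_E\otimes j_*C_E)
\simeq
\RG(E,C_E\otimes j^*j_*C_E)
\to
\RG(E,C_E\otimes C_E).
\]
The first arrow is an equivalence by Step 3 and Corollary \ref{blow.2}(1), applied to one factor at a time.
Let $F$ be the fiber of the counit $j^*j_*C_E\to C_E$.
After applying $j_*$, the counit is a retraction of the unit, so \eqref{blow.0.2} gives $j_*F\simeq j_*C_E(1)[1]$.
Hence $F(-1)\in \cW_s(E)$, and $\RG(E,C_E\otimes F)\simeq 0$ by Corollary \ref{blow.2}(2).
The last arrow is therefore an equivalence too.
\end{proof}

Divisors show that $\Ztwo$-regularity is not necessary for the conclusion.
However, it cannot be dropped.
In the next theorem, condition (a) holds, but condition (b) fails for $n=0$ at the wild points.

\begin{thm}
\label{blow.4}
Let $R$ be a noetherian ring, and let $r\geq 2$.
Consider
\[
X:=\Spec(R[x_1,\ldots,x_r,y_1,\ldots,y_r])
\]
with $w(x_m)=y_m$ for all $m$, and let $Z$ be defined by the elements $x_m-y_m$.
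Then \eqref{intro.1.1} is cartesian if and only if $2$ is invertible in $R$.
\end{thm}
\begin{proof}
If $2$ is invertible, then Theorem \ref{blow.3} applies.
Assume that $R$ has a residue field $k$ of characteristic $2$ and that the square is cartesian.

The first standard chart of $Y:=\Blow_Z X$ is the spectrum of $C[x_1,y_1]$, where
\[
C:=R[s_2,\ldots,s_r,b_2,\ldots,b_r],
\qquad
s_m:=\frac{x_m-y_m}{x_1-y_1},
\qquad
b_m:=x_m-s_mx_1.
\]
The elements $s_m$ and $b_m$ are invariant, and $E$ is defined by $x_1=y_1$.
The other charts are similar.
In particular, $E$ has the trivial involution.

Let $B$ be the coordinate ring of $X$, of $Z$, or of an intersection of standard charts of $Y$ or $E$.
Then $B$ has an $R$-basis permuted by $w$, so $\EM B\wedge_{\EM R}\EM k\simeq \EM(B\otimes_R k)$.
Since $\THR$ preserves pushouts \cite[Proposition 2.1.5]{HP}, the square over $k$ is obtained from the square over $R$ by applying $-\wedge_{\THR(R)}\THR(k)$.
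Hence we may assume $R=k$.

For $V\in \{X,Y,Z,E\}$, we set
\[
\cH_V:=\pi_0\cO_V^\phi,
\qquad
T(V):=\RG(V,\cH_V\otimes \cH_V).
\]
The generator $u\in \pi_1\F_2^\phi$ is a unit in $\F_2^{t\Ztwo}$, so the cofiber of $u\colon \Sigma\cO_V^\phi\to \cO_V^\phi$ is $\cH_V$.
Taking the cofibers of $u\otimes 1$ and $1\otimes u$ in Proposition \ref{geo.3}, we obtain a fiber sequence
\begin{equation}
\label{blow.4.1}
T(X)\to T(Y)\oplus T(Z)\to T(E).
\end{equation}

For $V=Z,E$, the sheaf $\cH_V$ is the Frobenius pushforward of $\cO_V$, which is flat.
Hence $T(Z)$ and $T(E)$ are concentrated in degrees $\leq 0$.

On the above chart, $\cH_Y$ is given by $C[x_1y_1]$.
The structure map $C[x_1,y_1]\to C[x_1y_1]$ is the Frobenius on $C$ and sends both $x_1$ and $y_1$ to $x_1y_1$.
Thus $\cH_Y$ is a flat $\cO_E$-module, and it has Tor dimension at most $1$ over $\cO_Y$.
Hence $T(Y)$ is concentrated in degrees $\leq 1$.
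By \eqref{blow.4.1}, so is $T(X)$.

On the other hand, $\cH_X$ is given by $k[x_1y_1,\ldots,x_ry_r]$, which is a nonzero free $\cO_Z$-module.
Since $\Tor_r^{\cO_X}(\cO_Z,\cO_Z)\neq 0$, we have $\pi_rT(X)\neq 0$.
This contradicts $r\geq 2$.
\end{proof}

\section{THR of abstract blow-ups}
\label{pro}

Throughout this section, $f\colon Y\to X$ is a proper morphism of schemes with involutions that is an isomorphism outside a stable closed subscheme $Z\subset X$.

We call a tower of spectra $\{M_n\}$ \emph{null} if it is uniformly bounded below and the pro-group $\{\pi_qM_n\}$ is zero for every $q$.
A map of towers is a \emph{weak equivalence} if its fiber is null.
Null towers are closed under finite limits and, by the homotopy orbit spectral sequence, under homotopy orbits.
The Tor spectral sequence gives the following fact.
\begin{enumerate}
\item[(T)]
Let $\{M_n\}$ and $\{M_n'\}$ be uniformly bounded below towers of complexes over a tower of rings $\{B_n\}$.
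If $\{M_n\}$ is null, then so is $\{M_n\otimes_{B_n}M_n'\}$.
\end{enumerate}
We also need two standard consequences of the Artin--Rees lemma.
Let $a_1,\ldots,a_m$ be elements of a noetherian ring, and let $M$ be a finitely generated module.
\begin{enumerate}
\item[(AR1)] The Koszul homology $\{H_q(a_1^n,\ldots,a_m^n;M)\}_n$ is pro-zero for $q>0$.
\item[(AR2)] The functor $M\mapsto \widehat{M}:=\{M/(a_1^n,\ldots,a_m^n)M\}_n$ to pro-modules is exact.
\end{enumerate}

In the next three lemmas, assume $X=\Spec(A)$ and $Z=\Spec(A/I)$.
Choose generators $a_1,\ldots,a_m$ of the ideal $I^{\Ztwo}$ of $A^{\Ztwo}$, and set
\[
A_n:=A/(a_1^n,\ldots,a_m^n).
\]
Every $b\in I$ satisfies $b^2=(b+w(b))b-b\,w(b)\in I^{\Ztwo}A$.
Hence $\{A_n\}$ and $\{A/I^n\}$ are isomorphic pro-rings with involutions.
Let $\{K_n\}$ be the tower of Koszul complexes of $A$ on $a_1^n,\ldots,a_m^n$.
It comes with maps $A\to K_n\to A_n$.

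\begin{lem}
\label{pro.1}
For $V\in \{X,Y\}$, the natural map
\[
\{\THR^\phi(V)\otimes_A K_n\}\to \{\THR^\phi(V\times_X\Spec(A_n))\}
\]
is a weak equivalence.
\end{lem}
\begin{proof}
Using a finite stable affine cover, we may replace $V$ with a stable affine open subscheme $\Spec(B)$.
We set $B_n:=B/(a_1^n,\ldots,a_m^n)$.
By (AR1), the map $\{B\otimes_A K_n\}\to \{B_n\}$ is a weak equivalence.
By (T) and Proposition \ref{geo.3}, the source of our map is weakly equivalent to
\[
\{(B^\phi\otimes_B B_n)\otimes_{B_n}(B^\phi\otimes_B B_n)\}.
\]
Using (T) again, it suffices to show that $\{B^\phi\otimes_A K_n\}\to \{B_n^\phi\}$ is a weak equivalence.

The group $H_q:=\pi_qB^\phi$ is a finitely generated module over the noetherian ring $B^{\Ztwo}$, and $a_l\in A$ acts on it as $a_l^2\in B^{\Ztwo}$.
By (AR1), the map $H_q\to \{\pi_q(B^\phi\otimes_A K_n)\}$ identifies its target with $\widehat{H_q}$.
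On the other hand, $H_q$ for $q\geq 0$ is a homology group of the complex
\[
\cdots\to B\xrightarrow{1-w}B\xrightarrow{1+w}B\to\cdots
\]
of finitely generated $B^{\Ztwo}$-modules.
By (AR2), the map $H_q\to \{\pi_qB_n^\phi\}$ also identifies its target with $\widehat{H_q}$.
\end{proof}

Let $\cT$ be the class of bounded below complexes of $A$-modules such that each homotopy group is annihilated by some power of the ideal $(a_1,\ldots,a_m)$.
It is closed under finite limits and colimits.
If $B$ is an $A$-algebra and $M$ is a complex of $B$-modules in $\cT$, then the Tor spectral sequence shows that $M\otimes_B M'\in \cT$ for every bounded below $M'$.

\begin{lem}
\label{pro.2}
The cofiber of $\THR^\phi(X)\to \THR^\phi(Y)$ belongs to $\cT$.
\end{lem}
\begin{proof}
The map factors through
\[
\THR^\phi(X)\otimes_A \RG(Y,\cO_Y)\simeq \RG(Y,f^*\cO_X^\phi\otimes f^*\cO_X^\phi).
\]
Since $f$ is proper, the cofiber of $A\to \RG(Y,\cO_Y)$ is bounded, and its homotopy groups are finitely generated and supported on $Z$.
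Hence it belongs to $\cT$.
By the above closure properties, it remains to show that the cofiber $Q$ of the ring map
\[
A^\phi\otimes_A B\to B^\phi
\]
belongs to $\cT$ for every stable affine open subscheme $\Spec(B)$ of $Y$.

The homotopy groups of $Q$ need not be finitely generated over $B$.
We use instead the ring $R:=\pi_0(A^\phi\otimes_A B)$.
It is of finite type over the quotient $\pi_0A^\phi$ of $A^{\Ztwo}$, so it is noetherian.

Write $B$ as a quotient of a polynomial ring $A[t_1,\ldots,t_e]$, and resolve it by finite free modules over this ring.
Since every $\pi_qA^\phi$ is finitely generated over $\pi_0A^\phi$, the resolution shows that every $\pi_q(A^\phi\otimes_A B)$ is finitely generated over $(\pi_0A^\phi)[t_1,\ldots,t_e]$, hence over $R$.

The ring $\pi_0B^\phi$ is of finite type over $\pi_0A^\phi$ by Noether's theorem.
It is integral over $R$, because $b^2=b\,w(b)$ lies in the image of $R$ for every $b\in B^{\Ztwo}$.
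Hence $\pi_0B^\phi$ is finite over $R$, and so is every $\pi_qB^\phi$.

It follows that every $\pi_qQ$ is a finitely generated $R$-module.
After inverting $a_l$, the morphism $\Spec(B)\to \Spec(A)$ becomes an open immersion, so $Q[1/a_l]\simeq 0$ by Lemma \ref{geo.2}.
Thus a power of $a_l$ annihilates $\pi_qQ$.
\end{proof}

\begin{lem}
\label{pro.3}
For $C\in \cT$, the map $C\to \{C\otimes_A K_n\}$ is a weak equivalence.
\end{lem}
\begin{proof}
Filter $K_n$ by homological degree.
The cofiber is then a finite extension of shifts of towers $\cdots\to C\to C$ whose transition maps are multiplication by a nonempty product of the $a_l$.
These towers are null.
\end{proof}

For a ring $A$ with involution and a prime $p$, let $\TCR(A;p)$ be the $p$-typical real topological cyclic homology of \cite[\S 1.3]{DMP}.
Its underlying spectrum is $\TC(A;p)$.
By \cite[Theorem A]{DMP}, there is a natural equivalence $\Phi^{\Ztwo}\TCR(A;p)\simeq \THR^\phi(A)$ for odd $p$.
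For $p=2$, the same theorem and isotropy separation give natural fiber sequences
\begin{equation}
\label{pro.3.1}
\begin{gathered}
\Phi^{\Ztwo}\TCR(A;2)\to \THR^\phi(A)^{C_2}\to \THR^\phi(A),
\\
\THR^\phi(A)_{hC_2}\to \THR^\phi(A)^{C_2}\to \THR^\phi(A),
\end{gathered}
\end{equation}
where $C_2$ is the Weyl group of $\Ztwo$ in $O(2)$.
In particular, $\TCR(-;p)$ satisfies descent for finite stable affine open covers.
It therefore extends to schemes with involutions, and these descriptions extend with it.

\begin{thm}
\label{pro.4}
Let $Z_n$ be the $n$th infinitesimal neighborhood of $Z$ in $X$, and set $E_n:=Z_n\times_X Y$.
Let $\cF$ be $\THR$ or $\TCR(-;p)$, and let $F_n$ be the total fiber of
\[
\begin{tikzcd}
\cF(X)\ar[d]\ar[r]&\cF(Z_n)\ar[d]
\\
\cF(Y)\ar[r]&\cF(E_n).
\end{tikzcd}
\]
Then the towers $\{i^*F_n\}$, $\{\Phi^{\Ztwo}F_n\}$, and $\{F_n^{\Ztwo}\}$ are null.
\end{thm}
\begin{proof}
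A localizing invariant is called $k$-connective if it sends $n$-connective maps of connective ring spectra to $(n+k)$-connective maps for all $n\geq 1$.
By \cite[Theorem A.8]{LT}, an invariant that is $k$-connective for some integer $k$ satisfies pro-descent for abstract blow-up squares of noetherian schemes.
This applies to $\THH$.
It also applies to $\TC(-;p)$, which is localizing by \cite{BM}.
Indeed, $\TC(-;p)$ is $(-2)$-connective, being built from $\THH$ by homotopy orbits, extensions, one sequential limit, and one equalizer.
Finite affine covers of $X$ and $Y$ give a uniform lower bound, so $\{i^*F_n\}$ is null.

Next, consider $\{\Phi^{\Ztwo}F_n\}$ for $\cF=\THR$.
Using a finite stable affine cover, we may assume $X=\Spec(A)$, and we may replace $\{Z_n\}$ with $\{\Spec(A_n)\}$.
Let $C$ be the cofiber in Lemma \ref{pro.2}.
The map between the vertical cofibers factors as
\[
C\to \{C\otimes_A K_n\}\to \{\cofib(\THR^\phi(Z_n)\to \THR^\phi(E_n))\}.
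\]
The first arrow is a weak equivalence by Lemmas \ref{pro.2} and \ref{pro.3}, and the second is one by Lemma \ref{pro.1}.
Hence $\{\Phi^{\Ztwo}F_n\}$ is null for $\THR$, and thus for $\TCR(-;p)$ with $p$ odd.
The case $p=2$ follows from \eqref{pro.3.1}.

Finally, use the cofiber sequences $(i^*F_n)_{h\Ztwo}\to F_n^{\Ztwo}\to \Phi^{\Ztwo}F_n$.
\end{proof}

\section{Localization sequences}
\label{loc}

In this section, all schemes are finite dimensional.
For a log ring $(A,P)$ with involution, Park \cite[Definitions 3.1, 5.4]{Par} defines
\[
\THR(A,P):=\THR(A)\wedge_{\Sphere[\Bdi P]}\Sphere[\Bdrep P],
\]
where $\Bdi$ is the dihedral bar construction and $\Bdrep P:=\Bdi P^\gp\times_{P^\gp}P$.
For log schemes, $\THR$ is the equivariant Nisnevich sheafification of this construction applied to global sections \cite[Definition 5.11]{Par}.

We only need log structures associated with finitely many stable effective Cartier divisors that locally have invariant equations.
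The equations define charts $\N^k$ with the trivial involution.
For strict normal crossing divisors on smooth schemes, this is the compactifying log structure used in \cite{Par}.

The next lemma is a special case of \cite[Theorems 4.6, 5.12]{Par}.
We give a separate proof for the reason explained in Remark \ref{loc.2}.

\begin{lem}
\label{loc.1}
Let $\Spec(A)$ be an affine scheme with involution, and let $\N^k\to A$ be given by invariant elements.
Then $\THR(A,\N^k)\to \THR(\Spec(A,\N^k))$ is an equivalence.
\end{lem}
\begin{proof}
The presheaf $\THR(-,\N^k)$ is an equivariant Nisnevich sheaf by \cite[Proposition 5.7]{Par}.
On a finite dimensional noetherian scheme, equivalences of such sheaves are detected on the henselizations along orbits \cite{HKO}.
Since $\THR$ of log rings commutes with filtered colimits by its construction, we need to show that
\[
\THR(B,\N^k)\to \THR(B,M)
\]
is an equivalence.
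Here $B$ is such a henselization, and $M$ is the monoid of sections of the associated log structure.

On underlying spectra, this is the invariance of logarithmic $\THH$ under logification \cite[Theorem 4.24]{RSS}.
If $B$ has two closed points, then $B^\phi\simeq 0$, and we are done.
Otherwise $B$ is local.
Let $\N^l\subset \N^k$ be generated by the basis elements that map to nonunits.
Then $M\cong \N^l\times B^*$ as monoids with involutions.

Since $\Bdi$ and $\Bdrep$ preserve products, the maps from $\THR(B,\N^l)$ to $\THR(B,M)$ and $\THR(B,\N^k)$ are base changes of $\Sphere[\Bdi Q]\to \Sphere[\Bdrep Q]$ for $Q=B^*$ and $Q=\N^{k-l}$, respectively.
For a group $Q$, this map is an equivalence by definition.
For $Q=\N$, its cofiber is concentrated in weight $0$ by \cite[Example 3.4]{Par}, so it becomes an equivalence when the generator is inverted.
Hence both maps from $\THR(B,\N^l)$ are equivalences.
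\end{proof}

\begin{rmk}
\label{loc.2}
The statement of \cite[Theorem 4.6]{Par} allows arbitrary integral monoids with involutions, and it does not hold in that generality.
Let $P:=\{(a,b)\in \Z^2:a+b\geq 0\}$ have the switching involution, and let $A:=\F_2[x]$ have the trivial one.
The sum $P\to \N$ and the map $\N\to A$ given by $x$ define two charts of the same log structure.

The space $(\Bdi P)^{\Ztwo}$ is the two-sided bar construction $\mathrm{B}(P^{\Ztwo},P,P^{\Ztwo})$, where $p\in P$ acts by adding $p+w(p)$.
Since $P^{\Ztwo}\cong \N$ and $P\cong \N\times \Z$ acts through the first projection, this space is $\N\times \mathrm{B}\Z$.
Similarly $(\Bdi P^\gp)^{\Ztwo}\simeq \Z\times \mathrm{B}\Z$, so $(\Bdi P)^{\Ztwo}\to (\Bdrep P)^{\Ztwo}$ is an equivalence.
Hence $\THR(A)\to \THR(A,P)$ is an equivalence on geometric fixed points.
But the cofiber of $\THR(A)\to \THR(A,\N)$ is $\Sigma^\sigma\THR(\F_2)$ by \cite[Example 3.4]{Par}, and its geometric fixed points are nonzero.
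Thus $\THR(A,P)\to \THR(A,\N)$ is not an equivalence.

This does not affect the localization sequence \cite[Theorem 6.8]{Par}.
Its proof only involves strict normal crossing pairs with trivial involutions, for which Lemma \ref{loc.1} suffices.
\end{rmk}

Let $Z\to X$ be as in Theorem \ref{intro.4}.
We set
\[
F(X,Z):=\fib(\THR(X)\to \THR(\Blow_Z X,E)).
\]
Following \cite[(6.1)]{Par}, we define $\THR(\Th(\Normal_Z X)):=F(\Normal_Z X,Z)$, where $Z$ is embedded in the normal bundle as the zero section.

Let $\square:=(\P^1,\infty)$.
Let $\Deform_Z X$ be the complement of the strict transform of $X\times \{0\}$ in $\Blow_{Z\times \{0\}}(X\times \square)$, with the log structure along the fiber at $\infty$.
It contains $Z\times \square$, and we define $F(\Deform_Z X,Z\times \square)$ as above, keeping the log structure at $\infty$ on both terms.
Restriction to the fibers at $1$ and $0$ gives maps of real cyclotomic spectra
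\begin{equation}
\label{loc.2.1}
F(X,Z)\leftarrow F(\Deform_Z X,Z\times \square)\to F(\Normal_Z X,Z).
\end{equation}
The proof of \cite[Theorem 6.8]{Par} shows that these maps are equivalences if $X$ and $Z$ are smooth over $\Z$ with trivial involutions.

\begin{thm}
\label{loc.3}
Under the assumptions of Theorem \ref{intro.4}, the maps \eqref{loc.2.1} are equivalences.
Consequently, there are fiber sequences
\begin{gather*}
\THR(\Th(\Normal_Z X))\to \THR(X)\to \THR(\Blow_Z X,E),
\\
\TCR(\Th(\Normal_Z X))\to \TCR(X)\to \TCR(\Blow_Z X,E).
\end{gather*}
\end{thm}
\begin{proof}
The claim is local for stable open covers of $X$, and it is trivial away from $Z$.
Hence we may assume that $X=\Spec(A)$, that $I$ is generated by an invariant regular sequence $x_1,\ldots,x_r$, and that $A^{\Ztwo}\to (A/I)^{\Ztwo}$ is surjective.

We set $A_l:=A/(x_1,\ldots,x_l)$.
The kernel of $A_l^{\Ztwo}\to A_{l+1}^{\Ztwo}$ is $x_{l+1}A_l^{\Ztwo}$, since $x_{l+1}$ is an invariant nonzerodivisor on $A_l$.
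By Nakayama's lemma and descending induction on $l$, we may shrink $X$ around a given point of $Z$ so that $A^{\Ztwo}\to A_l^{\Ztwo}$ is surjective for every $l$.
Then $x_1,\ldots,x_r$ is a regular sequence in $A^{\Ztwo}$ with quotient $(A/I)^{\Ztwo}$.

Regard $A$ as an algebra over the polynomial ring $R:=\Z[x_1,\ldots,x_r]$, and set $\fm:=(x_1,\ldots,x_r)\subset R$.
Let $\cK$ be the class of $R$-modules $M$ with trivial involutions such that
\[
\EM A\wedge_{\EM R}\EM M\to \EM(A\otimes_R M)
\]
is an equivalence.
Taking a free resolution of $M$, we see that this holds if and only if $M$ is Tor-independent of both $A$ and $A^{\Ztwo}$ over $R$ and $A^{\Ztwo}\otimes_R M\to (A\otimes_R M)^{\Ztwo}$ is bijective.
Hence $\cK$ is closed under direct sums, filtered colimits, extensions, and kernels of surjections.
It contains $R$, and it contains $R/\fm$ by the previous paragraph.
Therefore it contains $\fm^n/\fm^{n+1}$ and $\fm^n$ for all $n$.

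Consider the six log schemes occurring in \eqref{loc.2.1} for the pair $(\Spec(R),\Spec(R/\fm))$.
We claim that the coordinate rings of their standard charts belong to $\cK$.
\begin{itemize}
\item
The charts of the blow-up are $R[\fm/x_l]\cong \colim_n \fm^n$.
\item
The charts of the deformation space are $R[t^{-1}]$ and $\bigoplus_{n\in \Z}\fm^nt^{-n}$, where $\fm^n:=R$ for $n\leq 0$.
\item
The charts of its blow-up are $R[\fm/x_l][t^{-1}]$ and $R[\fm/x_l][t,v]/(tv-x_l)$, which are free over $R[\fm/x_l]$.
\item
The charts of the normal bundle and its blow-up are free over $R/\fm$.
\end{itemize}
This proves the claim.
The coordinate rings of the intersections of charts are localizations of these, so they belong to $\cK$ too.

Since $x_1,\ldots,x_r$ is a regular sequence in $A$, the six log schemes for $(X,Z)$ are obtained from these by base change along $R\to A$.
Let $(C,\N^k)$ be an intersection of charts with its log structure.
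Since $C\in \cK$ and $\THR$ preserves pushouts, we have
\[
\THR(A)\wedge_{\THR(R)}\THR(C,\N^k)\simeq \THR(A\otimes_R C,\N^k).
\]
By Lemma \ref{loc.1} and descent for the finite covers by charts, the diagram \eqref{loc.2.1} for $(X,Z)$ is obtained from the one for $(\A_\Z^r,\{0\})$ by applying $\THR(A)\wedge_{\THR(R)}-$.
The latter diagram consists of equivalences by the smooth case recalled above.
\end{proof}

\end{document}
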